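\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Knots and Cohomological Completeness}
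\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two classical theorems recognize the Stein open subsets of $\C^n$: it
suffices to check the vanishing of higher cohomology for the structure
sheaf (Serre), and the class is closed under increasing unions
(Behnke-Stein). We show that both statements fail for cohomological
$q$-completeness, for every $q\geq 2$. For $2\leq q\leq n-2$ we
construct a bounded domain in $\C^n$ on which the structure sheaf has
no cohomology in degrees $\geq q$, while a line bundle of order six
has nonzero cohomology in degree $q$. For $2\leq q\leq n-3$ we
construct an increasing union of $q$-complete domains in $\C^n$
carrying a line bundle with nonzero cohomology in degree $q$. Both
examples come from a twistor construction that converts handlebodies
in $\R^3$ into $q$-complete open sets.
\end{abstract}

\maketitle

\section{Introduction}

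\subsection{Vanishing for the Structure Sheaf.}
Let $D$ be an open subset of $\C^n$ and let $q\geq 1$. One says that
$D$ is {\em cohomologically $q$-complete} if $H^i(D,\cF)=0$ for all
$i\geq q$ and all coherent analytic sheaves $\cF$ on $D$. By a theorem
of Andreotti and Grauert \cite{AG}, this holds when $D$ is
{\em $q$-complete}, that is, when it has an exhaustion function whose
Levi form has at most $q-1$ nonpositive eigenvalues. For $q=1$ both
conditions say that $D$ is Stein.

In the case $q=1$ a single sheaf is enough: if $H^i(D,\cO)=0$ for all
$i\geq 1$, then $D$ is Stein (see \cite{Se,La}). Eastwood and Vigna
Suria \cite{EV} extended this criterion to every $q$ for domains with
$C^2$ boundary, where the vanishing of $H^i(D,\cO)$ for $i\geq q$ is
equivalent to both kinds of $q$-completeness. The algebraic analog
needs no hypothesis on the boundary, because every coherent sheaf on a
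quasi-affine variety is generated by global sections. This leaves the
question of whether the structure sheaf detects cohomological
$q$-completeness for an {\em arbitrary} open subset of $\C^n$. We
answer it in the negative.

\begin{thm}\label{serre}
Let $2\leq q\leq n-2$. There exist a bounded domain $D\subset\C^n$ and
a holomorphic line bundle $\cL$ on $D$, with
$\cL^{\otimes 6}\cong\cO_D$, such that:
\begin{enumerate}
\item $H^i(D,\cF)=0$ for all $i\geq q$ and every coherent sheaf $\cF$
on $\C^n$. In particular $H^i(D,\cO)=0$ for all $i\geq q$.
\item $H^q(D,\cL)\neq 0$.
\end{enumerate}
\end{thm}

A covering space of a Stein manifold is Stein \cite{St}. The theorem
shows that the corresponding statement for partial vanishing is false,
and by taking products we find that the structure sheaf can miss
arbitrarily many degrees.

\begin{corollary}\label{cover}
The domain of Theorem \ref{serre} has an unramified cover
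$\widetilde{D}$ of degree six with $H^q(\widetilde{D},\cO)\neq 0$.
\end{corollary}

\begin{corollary}\label{gap}
For every $k\geq 1$ there exist a bounded domain $D\subset\C^{4k}$ and
a line bundle $\cL$ on $D$ such that $H^i(D,\cO)=0$ for all $i>k$ and
$H^{2k}(D,\cL)\neq 0$.
\end{corollary}

The closest earlier result that we know is due to Matsumoto
\cite{Mat}, who used Mayer-Vietoris sequences to prove vanishing
theorems on finite intersections of $q$-complete domains, for sheaves
defined on the ambient manifold. Part (1) of Theorem \ref{serre} is
obtained by her method. Part (2) shows that such vanishing need not
extend to sheaves defined only on the intersection (see Remark
\ref{corners}).

\subsection{Increasing Unions.}
By the theorem of Behnke and Stein \cite{BS}, an increasing union of
Stein open subsets of $\C^n$ is Stein. The ambient space matters here:
Forn{\ae}ss \cite{Fo} found an increasing union of Stein manifolds that
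is not Stein, and Markoe \cite{Mar} identified the obstruction as
$H^1(\cO)$. For general $q$, an increasing union of $q$-complete open
sets has no coherent cohomology in degrees $>q$, for formal reasons.
The cohomological form of the union problem asks whether, inside
$\C^n$, the cohomology vanishes in degree $q$ as well. It does not.

\begin{thm}\label{union}
Let $2\leq q\leq n-3$. There exist $q$-complete domains
$D_0\subset D_1\subset\cdots$ in $\C^n$ and a holomorphic line bundle
$\cL$ on $D=\bigcup_j D_j$ such that $H^q(D,\cL)\neq 0$.
\end{thm}

To our knowledge neither question had been decided for any $q\geq 2$.
Both have positive answers when $q\geq n$, since every open subset of
$\C^n$ is $n$-complete. We do not settle the remaining cases, namely
$q=n-1\geq 2$ for the first question and $q\in\{n-2,n-1\}$, $q\geq 2$,
for the second.

\subsection{From Handlebodies to Complete Domains.}
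Both theorems are deduced from three-dimensional topology by means of
the following statement. A {\em handlebody} is a compact connected
smooth three-manifold obtained from a ball by attaching $1$-handles.

\begin{thm}[Handlebody Theorem]\label{handle}
Let $q\geq 2$. There is a smooth open embedding
\[
(\C^2\setminus 0)\times S^{2q-3}\times\R^3\hookrightarrow\C^{q+2}
\]
with the following property. For $Y\subset\R^3$, let $X_Y$ denote the
image of $(\C^2\setminus 0)\times S^{2q-3}\times Y$. If
$Q\subset\R^3$ is a handlebody and $K\subset\Int Q$ is compact, then
there is a $q$-complete open set $U$ with
$X_K\subset U\subset X_{\Int Q}$.
\end{thm}

The guiding picture is that $X_Y$ is $q$-complete when $Y$ behaves
like a graph, and that different sheaves test this with different
coefficients. The structure sheaf sees constant coefficients, whereas
flat line bundles see local systems. The complement of the trefoil
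knot has the homology of a circle, but it has twisted cohomology in
degree two; this gives Theorem \ref{serre}. An increasing union of
handlebodies can acquire cohomology in degree two in the limit, with
coefficients in a holomorphic family of local systems; this gives
Theorem \ref{union}.

Several ingredients are borrowed. The passage from coherent cohomology
to topology through the holomorphic de Rham complex goes back to Serre
\cite{Se}, and to Sorani \cite{So} for general $q$. Sensitivity to
coefficients was exploited in a related problem by Ottem \cite{Ot},
who used integral torsion to separate $q$-ample from $q$-positive line
bundles. For $q=2$ our embedding comes from the twistor fibration
$\bP^3\to S^4$ \cite{AHS}, and the fact that hypersurfaces of $S^4$
lift to hypersurfaces with indefinite Levi form is familiar from
LeBrun's twistor CR manifolds \cite{Le}.

\subsection{Overview.}
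Section \ref{completeness} collects the facts about $q$-complete
manifolds that we use and gives the topological criterion for
nonvanishing. Theorem \ref{handle} is proved in Section \ref{twistor}.
We apply it to a knot complement in Section \ref{knots} and to a tower
of handlebodies in Section \ref{towers}.

\section{Completeness and Local Systems}\label{completeness}

\begin{convention}
Manifolds are second countable, and a {\em domain} is a connected open
set. For a smooth real function $f$ on a complex manifold we write
$L_f(v,w)=\sum \frac{\del^2 f}{\del z_j\del\bar z_k}v_j\bar w_k$ for
its Levi form on tangent vectors of type $(1,0)$.
\end{convention}

\subsection{Complete Manifolds}

\begin{defn}
A complex manifold $M$ of dimension $m$ is {\em $k$-complete} if it
has a smooth proper function $\varphi:M\to[0,\infty)$ such that
$L_\varphi$ has at least $m-k+1$ positive eigenvalues at every point.
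\end{defn}

We rely on two standard theorems.

\begin{thm}\label{standard}\mbox{}
\begin{enumerate}
\item {\rm (Andreotti-Grauert \cite{AG})} If $M$ is $k$-complete, then
$H^i(M,\cF)=0$ for all $i\geq k$ and all coherent sheaves $\cF$ on
$M$.
\item {\rm (Greene-Wu \cite{GW}; see also \cite{De1})} A complex
manifold of dimension $m$ with no compact component is $m$-complete.
\end{enumerate}
\end{thm}

By adding exhaustion functions one sees that $k$-completeness is
preserved by products with Stein manifolds and, for open subsets of
$\C^m$, by intersection with a ball. It also passes to connected
components. We need one more operation.

\begin{lemma}\label{lift}
Let $P\to M$ be a holomorphic principal $\C^*$-bundle. If $M$ is
$k$-complete, then so is $P$.
\end{lemma}

\begin{proof}
Choose a Hermitian metric on the associated line bundle and let
$\ell=\log|\cdot|^2$ on $P$. Then $L_\ell$ is the pullback of a
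Hermitian form $\theta$ on $M$. Let $\varphi$ be an exhaustion as in
the definition. Its sublevel sets are compact, and
$L_{\chi\circ\varphi}\geq\chi'(\varphi)L_\varphi$ for convex $\chi$.
Hence, for a sufficiently rapidly increasing convex function
$\chi\geq 0$, the exhaustion $\psi=\chi\circ\varphi$ has the following
property: each tangent space of $M$ contains a subspace $F$ of
codimension at most $k-1$ on which both $L_\psi+\theta$ and
$L_\psi-\theta$ are positive definite.

The function $e^{\psi+\ell}+e^{\psi-\ell}$ is an exhaustion of $P$,
with Levi form
\[
\sum_{\pm}e^{\psi\pm\ell}
\left(L_\psi\pm\theta+|\del\psi\pm\del\ell|^2\right).
\]
This is positive definite on the preimage of $F$, since $\del\ell$ is
nonzero on nonzero vertical vectors.
\end{proof}

\subsection{A Criterion for Nonvanishing}
Let $U\subset\C^m$ be open, let $\Lambda$ be either a point or $\C^*$,
and let $\chi:H_1(U,\Z)\to\cO(\Lambda)^\times$ be a homomorphism. It
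defines a local system $\cR_\chi$ on $U$ with fiber $\cO(\Lambda)$.
The same transition functions define a holomorphic line bundle
$\cL_\chi$ on $U\times\Lambda$, with a flat connection along $U$.

\begin{prop}\label{derham}
Suppose that $U$ is $(q+1)$-complete and that
$H^{m+q}(U,\cR_\chi)\neq 0$. Then
$H^q(U\times\Lambda,\cL_\chi)\neq 0$.
\end{prop}

\begin{proof}
Let $p:U\times\Lambda\to U$ be the projection. By the holomorphic
Poincar\'e lemma with parameters, applied on balls in $U$, the complex
$p_*(\Omega^\bullet_{U\times\Lambda/\Lambda}\otimes\cL_\chi)$ is a
resolution of $\cR_\chi$. It lives in degrees $0,\dots,m$, and each of
its terms is a finite direct sum of copies of $p_*\cL_\chi$. Preimages
of balls are Stein, so
\[
H^i(U,p_*\cL_\chi)=H^i(U\times\Lambda,\cL_\chi).
\]
These groups vanish for $i>q$, because $U\times\Lambda$ is
$(q+1)$-complete. If they vanished for $i=q$ too, the hypercohomology
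spectral sequence would give $H^{m+q}(U,\cR_\chi)=0$.
\end{proof}

\section{Twistor Domains}\label{twistor}
In this section we fix $q\geq 2$. We construct a complex manifold of
dimension $q+1$ that is fibered over $\R^{2q}$ by rational curves, and
we show that suitable functions on the base can be perturbed upstairs
so as to have two positive Levi eigenvalues.

\subsection{A Fibration by Rational Curves}
Let $X=(\C^2\setminus 0)\times\C^q\subset\C^{q+2}$, and let $\C^*$ act
on $X$ with weight $q-1$ on the last coordinate and weight $1$ on all
the others. The quotient map $\varpi:X\to E$ is a principal
$\C^*$-bundle over the total space $E$ of the vector bundle
\[
\cN=\cO(1)^{\oplus(q-1)}\oplus\cO(q-1)
\]
on $\bP^1$. Each summand of $\cN$ has positive degree, and therefore
\begin{equation}\label{ample}
\text{every holomorphic quotient line bundle of $\cN$ has positive
degree.}
\end{equation}
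Since $E$ is connected and noncompact of dimension $q+1$, Theorem
\ref{standard}(2) and Lemma \ref{lift} give the following.

\begin{lemma}\label{top}
For every open $V\subset E$, the open set $\varpi^{-1}(V)$ is
$(q+1)$-complete.
\end{lemma}

To $x\in\C^q=\R^{2q}$ we attach the holomorphic section $s_x$ of $\cN$
given, in homogeneous coordinates $a=(a_0,a_1)$, by
\[
s_x(a)=\Big(a_0x_1-a_1x_2,\ \dots,\ a_0x_{q-1}-a_1x_q,\
\sum_{j=1}^q a_0^{j-1}a_1^{q-j}\,\bar x_j\Big).
\]

\begin{lemma}
For each $a\neq 0$, the real linear map $x\mapsto s_x(a)$ is an
isomorphism $\R^{2q}\to\C^q$.
\end{lemma}

\begin{proof}
The first $q-1$ components vanish exactly when $x=\lambda v$, where
$\lambda\in\C$ and $v=(a_0^{j-1}a_1^{q-j})_{j}\neq 0$. For such $x$
the last component equals $\bar\lambda|v|^2$. So the map is injective,
and hence bijective.
\end{proof}

It follows that $(a,x)\mapsto(a,s_x(a))$ defines diffeomorphisms
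$(\C^2\setminus 0)\times\R^{2q}\cong X$ and
$\bP^1\times\R^{2q}\cong E$. Let $\pi:E\to\R^{2q}$ be the resulting
projection. It is a proper submersion, and its fiber $C_x$ is the
graph of $s_x$, a complex curve with normal bundle $\cN$.

\begin{example}
For $q=2$, the manifold $E$ is the complement of a line in $\bP^3$,
and $\pi$ is the twistor fibration over $\R^4$.
\end{example}

\begin{notation}
Write $x=(x_1,x')\in\C\times\C^{q-1}$, and for $x'\neq 0$ put
$\kappa(x)=(x_1,\log|x'|)\in\C\times\R=\R^3$. For $Y\subset\R^3$ we
set
\[
E_Y=\pi^{-1}\kappa^{-1}(Y),\qquad X_Y=\varpi^{-1}(E_Y).
\]
\end{notation}

The map $\kappa$ is a trivial bundle with fiber $S^{2q-3}$. Thus
$X_Y\cong(\C^2\setminus 0)\times S^{2q-3}\times Y$, and for $Y=\R^3$
this is the embedding of Theorem \ref{handle}.

\subsection{Levi Forms Along the Fibers}

\begin{defn}
A smooth real function $f$ on an open subset of $E$ is
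{\em admissible} at a point $p$ if, for some $A\geq 0$, the Hermitian
form $L_f+A|\del f|^2$ has at least two positive eigenvalues at $p$.
\end{defn}

\begin{remark}\label{open}
The condition is preserved when $A$ is increased, and it is open in
$p$ and in the $2$-jet of $f$. So if $f$ is admissible on a compact
set, one constant $A$ serves for all its points, and every function
$C^2$-close to $f$ is admissible there. Note also that $f$ is
admissible at $p$ if $\del f(p)\neq 0$ and $L_f(w,w)>0$ for some
$w\in\ker\del f(p)$. Indeed, if $\del f(u)\neq 0$ then
$L_f+A|\del f|^2$ is positive definite on the span of $w$ and $u$ for
large $A$.
\end{remark}

Fix a Hermitian metric on $E$. At each point, $T$ will denote a unit
vector of type $(1,0)$ tangent to the fiber of $\pi$. If $g$ is a
smooth function on an open subset of $\R^{2q}$ and $G=g\circ\pi$, then
$G$ is constant on the complex curves $C_x$, so that
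\begin{equation}\label{isotropic}
\del G(T)=0,\qquad L_G(T,T)=0.
\end{equation}
In terms of the real components $\pi_i$ of $\pi$ and the partial
derivatives of $g$, the chain rule gives
\begin{equation}\label{chain}
L_G(v,w)=\sum_{i,k}g_{ik}\,\del\pi_i(v)\overline{\del\pi_k(w)}
+\sum_i g_i\,L_{\pi_i}(v,w).
\end{equation}

\begin{lemma}\label{fibers}
Let $x\in\R^{2q}$.
\begin{enumerate}
\item If $dg_x\neq 0$, then $G=g\circ\pi$ is admissible at some point
of $C_x$.
\item If $\xi_1,\xi_2$ are linearly independent real linear forms on
$\R^{2q}$, then $\del(\xi_1\circ\pi)$ and $\del(\xi_2\circ\pi)$ are
linearly independent over $\C$ at some point of $C_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\del G$ restricts to a nowhere vanishing smooth
section of the conormal bundle $\cN^*$ of $C_x$. It spans a smooth
line subbundle of degree zero, which cannot be holomorphic by
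\eqref{ample}. The derivative of this section in the direction
$\overline{T}$ is the linear form $L_G(\,\cdot\,,T)$. So at some point
of $C_x$ this form is not a multiple of $\del G$, and there is a
vector $v\in\ker\del G$ with $L_G(v,T)\neq 0$. By \eqref{isotropic},
the span of $v$ and $T$ lies in $\ker\del G$ and $L_G$ is indefinite
on it. Now apply Remark \ref{open}.

For (2), let $W=\ker\xi_1\cap\ker\xi_2$, and suppose that the two
forms are dependent at every point of $C_x$. At each such point the
real subspace $d\pi^{-1}(W)$, which has codimension two, contains a
complex hyperplane and hence equals it. Intersecting with the fibers
of $E\to\bP^1$, we find that $\{s_y(a):y\in W\}$ is a complex
hyperplane for every $a$. These hyperplanes are spanned by holomorphic
sections, so they form a holomorphic subbundle of $\cN$. As a real
bundle the quotient is trivial, with fiber $\R^{2q}/W$. It therefore
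has degree zero, contrary to \eqref{ample}.
\end{proof}

\subsection{Perturbation}
The next result spreads admissibility from one point of each fiber to
the whole fiber.

\begin{prop}\label{perturb}
Let $g$ be smooth near a compact set $P\subset\R^{2q}$, and let
$G=g\circ\pi$. Suppose that:
\begin{enumerate}
\item[(a)] For every $x\in P$, the function $G$ is admissible at some
point of $C_x$.
\item[(b)] At every critical point of $G$ in $\pi^{-1}(P)$, the form
$L_G$ has a positive eigenvalue.
\end{enumerate}
Then there is a smooth real function $h$ on $E$ such that $G+\eps h$
is admissible at every point of $\pi^{-1}(P)$ for all sufficiently
small $\eps>0$.
\end{prop}

\begin{proof}
All estimates take place on the compact set $\pi^{-1}(P)$. Put
$r=|\del G|$. The first sum in \eqref{chain} vanishes when $w=T$, and
$|dg|$ is bounded by a constant times $r$ because $\pi$ is a
submersion. So there is $M\geq 1$ such that
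\[
|L_G(v,v)|\leq M,\qquad |L_G(v,T)|\leq Mr
\]
for all unit vectors $v$. By (b) and compactness, there is $\delta>0$
such that wherever $r\leq\delta$, some unit vector $v$ satisfies
$L_G(v,v)\geq\delta$. Put $c=\delta/(4M^2)$, and choose $B>0$ with
\begin{equation}\label{B}
\frac{8M}{B}+\frac{8M}{cB^2}<1.
\end{equation}

Let $S\subset\pi^{-1}(P)$ be the compact set of points at which $G$ is
not admissible. We first construct $h$ so that
\begin{equation}\label{h}
L_h(T,T)>1+B\,|\del h(T)|
\end{equation}
on $S$. Let $x\in P$. By (a), the image of $S\cap C_x$ in $\bP^1$ is a
compact subset of an affine chart, with coordinate $\zeta$ say. Let
$h_x$ be the pullback to $E$ of a smooth function on $\bP^1$ that
equals $e^{\nu\operatorname{Re}\zeta}$ near this subset. On
$S\cap C_x$ we have
\[
L_{h_x}(T,T)=\tfrac{\nu^2}{4}|d\zeta(T)|^2h_x,\qquad
|\del h_x(T)|=\tfrac{\nu}{2}|d\zeta(T)|\,h_x,
\]
and $d\zeta(T)\neq 0$ since $C_x$ is a section. Taking $\nu$ large and
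then multiplying $h_x$ by a large constant, we obtain \eqref{h} for
$h_x$ on $S\cap C_x$. By compactness of $S$, it then holds on
$S\cap C_y$ for all $y$ near $x$. The inequality \eqref{h} involves
only the restrictions of $h$ to the fibers, and it is preserved by
convex combinations. Hence we obtain $h$ by patching finitely many of
the $h_x$ with a partition of unity pulled back from $\R^{2q}$.

Let $f=G+\eps h$. The points of $\pi^{-1}(P)$ at which \eqref{h} fails
form a compact set disjoint from $S$, and $f$ is admissible there for
small $\eps$ by Remark \ref{open}. Consider a point at which \eqref{h}
holds, and put $\sigma=L_f(T,T)$. By \eqref{isotropic} and \eqref{h},
\[
\eps\leq\sigma=O(\eps),\qquad |\del f(T)|\leq\sigma/B.
\]
Here and below the implied constants do not depend on the point. There
are two cases.

Suppose that $r^2\leq c\sigma$. For small $\eps$ we have
$r\leq\delta$, so there is a unit vector $v$ with
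$L_f(v,v)\geq\delta-O(\eps)$. Moreover
\[
|L_f(v,T)|^2\leq(Mr+O(\eps))^2\leq\tfrac14\delta\sigma+O(\eps^{3/2}).
\]
The Gram matrix of $L_f$ on $T,v$ thus has positive diagonal entries
and determinant at least $\frac34\delta\eps-O(\eps^{3/2})$. For small
$\eps$ it is positive definite, so $L_f$ has two positive eigenvalues.

Suppose instead that $r^2>c\sigma$. Then $\eps/r\leq\sqrt{\eps/c}$.
Choose a unit vector $u$ with $|\del G(u)|=r$. For small $\eps$ we
have
\[
|\del f(u)|\geq r/2,\qquad |L_f(u,T)|\leq 2Mr,\qquad
|L_f(u,u)|\leq 2M.
\]
Put $\lambda=\del f(T)/\del f(u)$ and $w=T-\lambda u$. Then
$w\in\ker\del f$ and $|\lambda|\leq 2\sigma/(Br)$, whence
\[
L_f(w,w)\geq\sigma-4Mr|\lambda|-2M|\lambda|^2
\geq\sigma\Big(1-\frac{8M}{B}-\frac{8M}{cB^2}\Big).
\]
This is positive by \eqref{B}, so $f$ is admissible by Remark
\ref{open}.
\end{proof}

\subsection{Handlebodies}

\begin{prop}\label{downstairs}
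Let $Q\subset\R^3$ be a handlebody and let $K\subset\Int Q$ be
compact. There is a $q$-complete open set $V\subset E$ with
$E_K\subset V\subset E_{\Int Q}$.
\end{prop}

\begin{proof}
Choose a Morse function $g_0$ near $Q$ that vanishes on $\del Q$, is
negative on $\Int Q$, and has only interior critical points, of index
$0$ or $1$. Near each critical point there are coordinates in which
$g_0$ is a constant plus $y_1^2+y_2^2\pm y_3^2$. Given $\eta>0$, we
compose $g_0$ with a diffeomorphism that is supported in these
coordinate charts, fixes the critical points, and has derivative
$\operatorname{diag}(1,1,\sqrt\eta)$ at each of them. The resulting
function $g_\eta$ has the same critical points, and its quadratic
parts there are $y_1^2+y_2^2\pm\eta y_3^2$.

We claim that for small $\eta$ the function $g=g_\eta\circ\kappa$
satisfies the hypotheses of Proposition \ref{perturb} on
$P=\kappa^{-1}(Q)$. Over regular points of $g$, condition (a) is Lemma
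\ref{fibers}(1). The critical points of $g$ form a compact set
independent of $\eta$. If $x$ is one of them and
$\xi_i=d(y_i\circ\kappa)_x$, then by \eqref{chain} we have, along
$C_x$,
\[
L_G=2\left(|\del(\xi_1\circ\pi)|^2+|\del(\xi_2\circ\pi)|^2
\pm\eta\,|\del(\xi_3\circ\pi)|^2\right).
\]
When $\eta=0$ the right-hand side has a positive eigenvalue at every
point of $C_x$, and it has two at some point of $C_x$ by Lemma
\ref{fibers}(2). Both properties are open in $(x,\eta)$, so by
compactness they hold at all critical points $x$ once $\eta$ is small.
This proves the claim.

Choose $b<0$ with $g_\eta<b$ on $K$. By Proposition \ref{perturb}
there is a function $f$ that is admissible on $E_Q$ and so close to
$G$ that $f<b$ on $E_K$ and $f>b$ on $E_{\del Q}$. Then
$V=\{p\in E_Q: f(p)<b\}$ is open and lies between $E_K$ and
$E_{\Int Q}$. For large $A$, the form
$L_{e^{Af}}=Ae^{Af}(L_f+A|\del f|^2)$ has two positive eigenvalues
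throughout $E_Q$. The same is true on $V$ for the Levi form of
$(e^{Ab}-e^{Af})^{-1}$, which is a convex increasing function of
$e^{Af}$ and an exhaustion of $V$. Since $\dim V=q+1$, this means that
$V$ is $q$-complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{handle}]
Take $U=\varpi^{-1}(V)$ with $V$ as in Proposition \ref{downstairs},
and apply Lemma \ref{lift}.
\end{proof}

\section{Knot Complements}\label{knots}

\subsection{The Trefoil Domain}
Place a smooth trefoil knot in $S^3=\R^3\cup\{\infty\}$ so that it
passes through $\infty$. Let $Y\subset\R^3$ be its complement, and let
$K\subset Y$ be the complement of an open tubular neighborhood of the
knot. Then $K$ is compact and connected, and $K\hookrightarrow Y$ is a
homotopy equivalence.

\begin{lemma}\label{trefoil}\mbox{}
\begin{enumerate}
\item There are smoothly embedded closed balls $Q_1,Q_2\subset\R^3$
such that $K\subset\Int Q_i$ and $Q_1\cap Q_2\subset Y$.
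\item There is a complex local system $\cR$ on $Y$, of rank one and
order six, with $H^2(Y,\cR)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the knot as the union of two closed arcs $\alpha_1,\alpha_2$,
each containing $\infty$. A smooth arc in $S^3$ is ambient isotopic to
a straight segment. Hence $S^3\setminus\alpha_i$ is exhausted by
smooth closed balls, and we take for $Q_i$ one whose interior contains
$K$. This proves (1).

The space $Y$ is homotopy equivalent to the two-dimensional complex of
the presentation $\langle u,v\mid u^2=v^3\rangle$ (see
\cite[Example 1.24]{Ha}). Let $\cR$ have monodromy $u\mapsto -1$ and
$v\mapsto e^{2\pi i/3}$. Up to units, the entries of the cellular
coboundary $\C^2\to\C$ from degree one to degree two are the values of
$1+u$ and $1+v+v^2$. Both are zero, so $H^2(Y,\cR)\cong\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{serre}]
By Proposition \ref{downstairs} there are $q$-complete open sets
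$V_1,V_2\subset E$ with $E_K\subset V_i\subset E_{Q_i}$. Let
\[
\Sigma=S^3\times S^{2q-3}\times K\subset X_K,
\]
where $S^3$ is the unit sphere of $\C^2$, and let
${\mathbf B}\subset\C^{q+2}$ be an open ball containing this compact
connected set. Put $U_i=\varpi^{-1}(V_i)\cap{\mathbf B}$, and let $U$
be the component of $U_1\cap U_2$ that contains $\Sigma$. Finally, let
$\Delta$ be the unit polydisc of $\C^{n-q-2}$ (a point if $n=q+2$) and
set $D=U\times\Delta$.

The sets $D_i=U_i\times\Delta$ are $q$-complete by Lemma \ref{lift},
and $D_1\cup D_2$ is $(q+1)$-complete by Lemma \ref{top}. If $\cF$ is
coherent on $\C^n$ and $i\geq q$, the outer terms of the exact
sequence
\[
H^i(D_1,\cF)\oplus H^i(D_2,\cF)\to H^i(D_1\cap D_2,\cF)\to
H^{i+1}(D_1\cup D_2,\cF)
\]
therefore vanish. Since $D$ is a component of $D_1\cap D_2$, part (1)
follows.

By Lemma \ref{trefoil}(1) we have $\Sigma\subset U\subset X_Y$. Pull
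$\cR$ back to these three spaces. The K\"unneth formula gives
\[
H^{2q+2}(\Sigma,\cR)\supset
H^3(S^3,\C)\otimes H^{2q-3}(S^{2q-3},\C)\otimes H^2(K,\cR)\neq 0.
\]
The inclusion $\Sigma\hookrightarrow X_Y$ is a homotopy equivalence
and factors through $U$, so $H^{2q+2}(U,\cR)\neq 0$. The open set
$U\subset\C^{q+2}$ is $(q+1)$-complete by Lemma \ref{top}. Proposition
\ref{derham}, with $m=q+2$ and $\Lambda$ a point, now shows that
$H^q(U,\cR\otimes\cO_U)\neq 0$. Let $\cL$ be the pullback of
$\cR\otimes\cO_U$ to $D$. Its sixth power is trivial, and
$H^q(D,\cL)\neq 0$ because $D\to U$ has a holomorphic section.
\end{proof}

\begin{remark}[Intersections of Complete Domains]\label{corners}
The same phenomenon occurs already in $E$. The Mayer-Vietoris sequence
and Theorem \ref{standard} give $H^q(V_1\cap V_2,\cF)=0$ for every
coherent sheaf $\cF$ on $E$; this is a case of the theorem of
\cite{Mat}. On the other hand, $E_K\cong S^2\times S^{2q-3}\times K$,
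so $H^{2q+1}(V_1\cap V_2,\cR)\neq 0$ by the argument above. The
holomorphic de Rham complex then forces
$H^q(V_1\cap V_2,\Omega^{q+1}\otimes\cR)\neq 0$. Thus in every
dimension $m\geq 3$, the intersection of two $(m-1)$-complete open
subsets of a noncompact connected manifold can fail to be
cohomologically $(m-1)$-complete.
\end{remark}

\subsection{Covers and Products}

\begin{proof}[Proof of Corollary \ref{cover}]
Let $\widetilde{D}\to D$ be the cyclic cover that trivializes $\cR$.
The direct image of its structure sheaf is
$\bigoplus_{j=0}^5\cL^{\otimes j}$, so $H^q(D,\cL)$ is a direct
summand of $H^q(\widetilde{D},\cO)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Let $U\subset\C^4$ be the domain constructed above for $q=2$, and let
$D=U^k$. Since $U$ is $3$-complete, a sum of exhaustions shows that
$D$ is $(2k+1)$-complete. The inclusions
$\Sigma^k\subset D\subset X_Y^k$ show as before that
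$H^{6k}(D,\cR^{\boxtimes k})\neq 0$. By Proposition \ref{derham}, the
associated line bundle has nonzero cohomology in degree $2k$.

Let $C^\bullet$ be the \v{C}ech complex of $\cO$ for a countable cover
of $U$ by balls. It is a complex of nuclear Fr\'echet spaces, and its
$k$th completed tensor power is the multiple \v{C}ech complex that
computes $H^*(D,\cO)$. Because $C^\bullet$ is exact in degrees
$\geq 2$, its quotient by the closed subcomplex
$C'=(C^0\to\ker(C^1\to C^2))$ is exact. Completed tensor product with
a Fr\'echet space preserves exact sequences of nuclear Fr\'echet
spaces (see \cite[Chapter IX, \S 5]{De2}). We may therefore replace
the $k$ factors by $C'$, one at a time, without changing the
cohomology. The resulting complex vanishes in degrees $>k$.
\end{proof}

\section{Towers of Handlebodies}\label{towers}
Throughout this section, $R$ denotes the ring $\C[t,t^{-1}]$, and
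$\cO(\C^*)$ is regarded as an $R$-module through the coordinate $t$.

\subsection{An Iterated Embedding}
Our open subset of $\R^3$ is obtained by iterating an embedding of a
handlebody in itself, in the manner of Whitehead \cite{Wh}.

\begin{lemma}\label{tower}
There are handlebodies $Q_j\subset\R^3$ for $j\geq 0$, with
$Q_j\subset\Int Q_{j+1}$, whose union $Y$ has an infinite cyclic cover
$\widetilde{Y}$ satisfying
\[
H_1(\widetilde{Y},\C)\cong R[(t-1)^{-1}]
\]
as $R$-modules, where $t$ acts by a generator of the deck group.
\end{lemma}

\begin{proof}
Let $\Gamma\subset S^3$ be the standard planar graph formed by two
disjoint circles $m_1,m_2$ and an arc joining them. The complement $Q$
of an open regular neighborhood of $\Gamma$ is a handlebody of genus
two. Its fundamental group is that of $S^3\setminus(m_1\cup m_2)$,
which is free on meridians $\tau$ of $m_1$ and $\gamma$ of $m_2$. It
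has a spine $\Gamma'$ consisting of two unknotted, unlinked circles,
representing $\tau$ and $\gamma$, joined by an arc.

Choose a circle $c_2$ such that $m_1\cup m_2\cup c_2$ is the Borromean
link. With a suitable orientation, $c_2$ represents the conjugacy
class of $[\tau,\gamma]$. Let $c_1$ be a small meridian of $m_1$
representing $\tau$. Then $c_1\cup c_2$ is a trivial link, so some
diffeomorphism $\phi$ of $S^3$ carries the two oriented circles of
$\Gamma'$ to $c_1$ and $c_2$. After a small perturbation of $\phi$,
the graph $\phi(\Gamma')$ misses $\Gamma$. Taking the regular
neighborhood of $\Gamma$ thin, we have $\phi(\Gamma')\subset\Int Q$.
We now precompose $\phi$ with the end of an ambient isotopy that
shrinks $Q$ within itself toward $\Gamma'$, and so arrange that
$\phi(Q)\subset\Int Q$.

Put $Q_j=\phi^{-j}(Q)$. The compact sets $S^3\setminus\Int Q_j$ are
nonempty and nested, so $Y=\bigcup_j Q_j$ omits a point, which we take
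to be $\infty$. The maps $\phi^j$ and $\phi^{j+1}$ identify the
inclusion $Q_j\subset Q_{j+1}$ with $\phi:Q\to Q$.

The homomorphism $\beta:H_1(Q,\Z)\to\Z$ with $\beta(\tau)=1$ and
$\beta(\gamma)=0$ satisfies $\beta\circ\phi_*=\beta$. It therefore
defines a homomorphism $\beta:H_1(Y,\Z)\to\Z$, and we let
$\widetilde{Y}$ be the corresponding cover. The cover $\widetilde{Q}$
is homotopy equivalent to a line with a lift of $\gamma$ attached at
each integer, so $H_1(\widetilde{Q},\C)$ is free of rank one over $R$.
A lift of $[\tau,\gamma]$ represents $t-1$ times a generator. Hence
$H_1(\widetilde{Y},\C)$ is the direct limit of copies of $R$ under
maps that are, up to units, multiplication by $t-1$.
\end{proof}

Let $\cR$ be the local system on $Y$ with fiber $\cO(\C^*)$ defined by
the homomorphism $\chi=t^\beta$.

\begin{corollary}\label{ext}
We have $H^2(Y,\cR)\neq 0$.
\end{corollary}

\begin{proof}
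The singular chains of $\widetilde{Y}$ form a complex of free modules
over the principal ideal domain $R$. By the universal coefficient
theorem, $H^2(Y,\cR)$ contains $\Ext^1_R(R[(t-1)^{-1}],\cO(\C^*))$.
This group is the cokernel of the map
\[
\prod_{j\geq 0}\cO(\C^*)\to\prod_{j\geq 0}\cO(\C^*),\qquad
(u_j)\mapsto(u_j-(t-1)u_{j+1}).
\]
The sequence of constants $(j!)$ is not in the image. If it were,
$u_0$ would have the divergent Taylor series $\sum_j j!\,(t-1)^j$ at
$t=1$.
\end{proof}

\subsection{The Union Problem}

\begin{proof}[Proof of Theorem \ref{union}]
By Theorem \ref{handle} there are $q$-complete open sets $U_j$ with
$X_{Q_j}\subset U_j\subset X_{Q_{j+1}}$. Each $X_{Q_j}$ is connected,
so we may replace $U_j$ by the component containing it. The $U_j$ form
an increasing sequence of domains with union
\[
U=X_Y\cong(\C^2\setminus 0)\times S^{2q-3}\times Y.
\]
By Corollary \ref{ext} and the K\"unneth formula,
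$H^{2q+2}(U,\cR)\neq 0$. Moreover $U$ is $(q+1)$-complete by Lemma
\ref{top}. Proposition \ref{derham}, with $m=q+2$ and $\Lambda=\C^*$,
gives $H^q(U\times\C^*,\cL_\chi)\neq 0$.

The domains $D_j=U_j\times\C^*\times\C^{n-q-3}$ are $q$-complete, and
their union $D$ retracts holomorphically onto $U\times\C^*$. The
pullback $\cL$ of $\cL_\chi$ to $D$ therefore satisfies
$H^q(D,\cL)\neq 0$.
\end{proof}

\end{document}
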